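\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\Tobs}{T_{\rm obs}}

\begin{document}

\title{A pipeline with guaranteed accuracy for arbitrary instrumental glitches in LISA data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Methods that protect LISA parameter estimation from glitches have so far been validated on injections of selected glitch families. We construct a pipeline with an accuracy bound that holds for every glitch train, whatever its shapes, amplitudes and times and whichever test masses it affects. We assume a known noise covariance and waveforms that lie in a known linear space. Averaged over the arrival time of the source, the Kullback--Leibler divergence between the glitch-free posterior and ours is at most $L\Delta/\Tobs$, up to a discretisation error that can be made arbitrarily small. Here $L$ is the description length of the glitches, $\Tobs$ is the duration of the data and $\Delta$ is set by the inverse bandwidth of the signal. No pipeline can improve the constant, and the usual joint fit can violate the bound by an arbitrarily large factor. For linearised signals with a Gaussian prior we obtain a bound that does not grow with glitch amplitude, and draw independent samples without Markov Chain Monte Carlo. All results are analytical.
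\end{abstract}

\maketitle

\section{Introduction}

\noindent Mergers of massive black hole binaries (MBHBs) will be the loudest events recorded by the Laser Interferometer Space Antenna (LISA), with signal-to-noise ratios (SNRs) in the thousands~\cite{Colpi}. Their use in astrophysics, cosmology and tests of gravity requires posteriors that are reliable at the level of very small statistical errors. These posteriors will come from a Global Fit, in which the sources and the instrument are modelled together~\cite{Littenberg}.

The instrument model has to allow for transients. LISA Pathfinder (LPF) recorded hundreds of glitches~\cite{Armano}, and a single one can displace an MBHB posterior by many times its width~\cite{Spadaro}. Muratore \textit{et al.}~\cite{Muratore} addressed this problem with a Reversible Jump Markov Chain Monte Carlo (RJ-MCMC) pipeline that fits shapelets, noise and an MBHB together. In their examples the fit restores the glitch-free posterior almost exactly. Those examples use LPF-like pulses, templates on one known test mass and an equal-arm response model. Convergence is judged empirically, and other morphologies are left to future work.

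The morphology of LISA's glitches will not be known before launch, so it is desirable to have a guarantee that does not depend on guessing it. In this paper we provide one. Let $\Lambda$ be the expected divergence between the posterior that would have been obtained without glitches and the one actually returned. We establish the following:
\begin{enumerate}
\item There is an explicit pipeline such that, for \emph{every} glitch train $g$ and on average over the arrival time of the source,
\begin{equation}\label{eq:headline}
\Lambda(g)\le \frac{\Delta}{\Tobs}\,L_Q(g),
\end{equation}
up to an arbitrarily small discretisation error. The exposure time $\Delta$ does not depend on the glitches. The description length $L_Q(g)$ is computed with a glitch prior $Q$ that need not be correct. Unequal and time-varying arms, gaps and correlated noise are allowed.
\item For a class of priors that covers all morphologies, the sum over the number, times and types of glitches can be done exactly. For linearised signals with a Gaussian prior, the bound can also be made independent of the glitch amplitudes.
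\item The constant in Eq.~\eqref{eq:headline} is optimal. The joint posterior targeted by RJ-MCMC obeys the bound on average when the glitches are drawn from its prior, but can exceed it by an arbitrarily large factor otherwise.
\end{enumerate}

Section~\ref{sec:prior} reviews earlier work. Section~\ref{sec:models} defines the models, and section~\ref{sec:method} describes the pipeline. The guarantees are stated in section~\ref{sec:results} and evaluated in section~\ref{sec:lpf} for the seven glitches of Ref.~\cite{Muratore}. Section~\ref{sec:final} discusses their limits. The proofs are in the appendices.

\section{Glitches and existing mitigation strategies}\label{sec:prior}

\noindent Most LPF force glitches are well described by exponential shapelets~\cite{Armano,Baghi}. This motivates the joint fits of Refs.~\cite{Spadaro,Muratore}, which have counterparts for ground-based detectors~\cite{BayesWave,Cheung}. Other approaches mask the affected data~\cite{Castelli}, use heavy-tailed statistics~\cite{Sasli,Kejriwal}, or train a network on contaminated data~\cite{Legin,Sun}. Fast transient searches for LISA have also been developed~\cite{Rao,Tiwari}. The damage done by glitches left in the data has been measured with injections~\cite{Hourihane}, and with Fisher-matrix simulations that assume perfect subtraction above an SNR threshold~\cite{Boumerdassi}. To our knowledge, none of these works bounds the error of the final posterior for arbitrary glitches.

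Several of our tools come from other fields. The recursion of section~\ref{sec:ladder} is the ``replacement'' method of diffusion inpainting~\cite{Song}, written in the variables of stochastic localisation~\cite{Montanari} and applied to the signal space. This method is known not to sample the Bayesian conditional distribution exactly~\cite{Trippe}. Comparing path distributions is a standard way to analyse diffusion samplers~\cite{Chen}. The relation between denoising error and relative entropy is due to Refs.~\cite{Guo,Verdu}, and risk bounds in terms of description length go back to Ref.~\cite{Barron}. For independent windows of data and a correct prior, Eq.~\eqref{eq:headline} is an equality, and for a correct prior in general it is analogous to the bound of erasure entropy by entropy~\cite{Erasure}. Diffusion models were applied to gravitational-wave noise in Ref.~\cite{Legin}, where they serve to learn the likelihood.

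Our contribution is to show that the replacement recursion, although inexact, gives an optimal guarantee for each individual glitch train, and that the exact Bayesian calculation does not.

\section{Noise, massive black hole binary and glitch models}\label{sec:models}

\subsection{Data and noise}

\noindent We collect all retained Time-Delay Interferometry (TDI) samples in one vector. There are $N_t$ time samples, at most $n_c$ channels and $N$ numbers in total. The Gaussian part of the noise has a known, non-singular covariance, which is otherwise arbitrary. After whitening,
\begin{equation}
d=h(\theta)+g+n,\qquad n\sim\Nor(0,I),
\end{equation}
and the Euclidean norm of a waveform is its SNR. The glitch train $g\in\mathbb{R}^N$ is any fixed vector. By conditioning, it can also represent any disturbance independent of $n$ and of the source, such as excess noise.

\subsection{Signal space and exposure time}\label{sec:exposure}

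\noindent We study the parameter estimation phase. A label $s$ gives the approximate arrival time of the source, and $\theta$ is drawn from a prior $\pi_s$. The label is known to the analyst, and $(s,\theta)$ is independent of the noise and glitches.

After a reference waveform is subtracted, we assume that all $h(\theta)$ allowed by $\pi_s$ lie in a linear space with orthogonal projector $P_s$. The dependence on $\theta$ may be nonlinear and the posterior multimodal. The space can be a reduced basis~\cite{Field}, or, for linearised signals, the span of the $n_p$ derivatives $\partial_ih$. When $s$ is fixed we write $P=P_s$ and $P_\perp=I-P$.

We define the exposure time by
\begin{equation}\label{eq:Delta}
\Delta=\Tobs\,\lambda_{\max}\big(\E_sP_s\big)\le\Tobs ,
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. This definition requires no stationarity.

In the Whittle model, with the signal spaces related by a uniformly distributed cyclic time shift, $\Delta$ is easy to bound (Appendix~\ref{app:exposure}). For linearised signals, let $\Gamma$ be the Fisher matrix and $\Gamma'(f)$ its contribution per unit frequency. Then
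\begin{equation}\label{eq:band}
\Delta\le\frac12\max_f{\rm tr}\big[\Gamma^{-1}\Gamma'(f)\big]\equiv\frac{n_p}{2B}.
\end{equation}
If the information is spread evenly over a band, $B$ is the width of that band. For nonlinear signals, suppose that removing one common phase $\Psi(f)$ compresses all the whitened waveforms into an interval of length $T_c$. Then one can take $\Delta=T_c$. A long inspiral therefore counts only for the duration of its de-chirped pulse.

\subsection{Glitch prior and description length}

\noindent Let $Q$ be a probability distribution for $g$ that is either compactly supported or a finite mixture of Gaussians. The description length of $g$, in nats, is
\begin{equation}\label{eq:L}
L_Q(g)=-\ln\int Q(dg')\,e^{-\|g-g'\|^2/2}.
\end{equation}
This is the Occam penalty for fitting $g$ in noise-free data. It depends only on the weight that $Q$ places near $g$. We do not assume that $g$ was drawn from $Q$.

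\subsection{Definition of the information loss}

\noindent Had the glitches not occurred, the same noise realisation would have given the posterior
\begin{equation}
p_0(\theta)\propto\pi_s(\theta)\,e^{-\|d-g-h(\theta)\|^2/2}.
\end{equation}
A pipeline returns a distribution $q(\theta)$ computed from $d$, $s$ and its own random numbers. Its loss is
\begin{equation}
\Lambda_s(g)=\E\,\KL(p_0\|q),\qquad \Lambda(g)=\E_s\Lambda_s(g),
\end{equation}
where the first average is over $\theta$, $n$ and those random numbers.

The loss responds to bias, broadening and spurious modes. For a Gaussian posterior displaced by $x$ standard deviations it equals $x^2/2$. Ignoring the glitches, with linearised signals and a flat prior, gives $\Lambda_s=\|P_sg\|^2/2$~\cite{Cutler}.

The loss also controls coverage. Let $\mathcal R$ be a region with $q(\mathcal R)\ge1-\alpha$. Since $\Pr(\theta\in\mathcal R)=\E\,p_0(\mathcal R)$, the inequalities of Pinsker and Jensen give
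\begin{equation}\label{eq:cover}
\Pr(\theta\in\mathcal R)\ge1-\alpha-\sqrt{\Lambda/2}.
\end{equation}
If the basis is truncated, the distribution of the data differs from that of the projected model by at most $\E\|P_\perp h\|/\sqrt{2\pi}$ in total variation. Equation~\eqref{eq:cover} then weakens by at most this amount.

\section{Sampling methodology and likelihood formulation}\label{sec:method}

\noindent The component $P_\perp d$ contains no signal. We use it to predict $P(g+n)$, the disturbance underneath the signal, and adopt the predictive density as the likelihood. The prediction is built in steps of decreasing noise level.

\subsection{Glitch denoiser}

\noindent Let $w_\gamma$ be a standard Brownian motion in $\mathbb{R}^N$ and set
\begin{equation}
Y_\gamma=\gamma g+w_\gamma,\qquad 0\le\gamma\le1 .
\end{equation}
Thus $Y_\gamma/\gamma$ is signal-free data with the noise power multiplied by $1/\gamma$. A denoiser is any measurable estimate $\hat g_\gamma(Y_\gamma)$ of $g$ that does not depend on $s$. The denoiser associated with $Q$ is the posterior mean,
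\begin{equation}\label{eq:denoiser}
\begin{split}
\hat g_\gamma(y)&=\nabla\ln Z_\gamma(y),\\
Z_\gamma(y)&=\int Q(dg')\,e^{g'\cdot y-\gamma\|g'\|^2/2}.
\end{split}
\end{equation}

\subsection{Version I: general waveforms and priors}\label{sec:ladder}

\noindent Fix a ratio $r>1$ and a small number $\epsilon>0$, and set $\gamma_*=1$.
\begin{enumerate}
\item Draw $U$ uniformly in $[0,1)$. Set $\gamma_0=0$ and $\gamma_k=\min(\epsilon r^{U+k-1},\gamma_*)$, stopping at the first $K$ with $\gamma_K=\gamma_*$. Write $\delta_k=\gamma_{k+1}-\gamma_k$.
\item Draw a standard Brownian bridge $b_\gamma$ that vanishes at $0$ and $\gamma_*$. At the rungs $\gamma_k$ of this ladder, form
\begin{equation}\label{eq:W}
W_\gamma=\gamma P_\perp d+P_\perp b_\gamma .
\end{equation}
\item Starting from $V_0=0$, and with independent $\zeta_k\sim\Nor(0,I)$, iterate
\begin{equation}\label{eq:chain}
V_{k+1}=V_k+\delta_kP\hat g_{\gamma_k}(V_k+W_{\gamma_k})+\sqrt{\delta_k}\,P\zeta_k .
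\end{equation}
At $k=0$ the denoiser is replaced by zero.
\item With $\mathcal L$ the density of $V_K$ given $U$ and $W$, return
\begin{equation}\label{eq:q}
q(\theta)\propto\pi_s(\theta)\,\mathcal L\big(Pd-h(\theta)\big).
\end{equation}
\end{enumerate}
For linearised signals and a flat prior, $h=Pd-V_K$ is an exact draw from $q$. It costs at most $\lceil\ln(1/\epsilon)/\ln r\rceil$ calls to the denoiser. In general one sets $V_K=Pd-h(\theta)$ and samples $(\theta,V_1,\dots,V_{K-1})$. Their joint density is the prior times $K$ explicit Gaussian factors, and its dimension is fixed.

Draws made with different $U$ and $b$ may be pooled. Since $\KL$ is convex in its second argument, pooling cannot increase the loss.

\subsection{Version II: linearised waveforms and a Gaussian prior}\label{sec:v2}

\noindent Suppose that the prior is Gaussian with covariance $v\Gamma^{-1}$, so that $h\sim\Nor(0,vP)$. Draw $\zeta\sim\Nor(0,I)$ and form the pilot data
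\begin{equation}\label{eq:pilot}
m=d+\sqrt v\,P_\perp\zeta .
\end{equation}
The signal and the added term together make up white noise of variance $v$. The pilot can therefore be used to centre the glitch prior, which removes the need for a prior on glitch amplitudes. This splitting of the data is a form of data fission~\cite{Leiner}, in which the signal supplies part of the randomisation.

We run steps 1--3 with $\gamma_*=v/(1+v)$, with a denoiser that may depend on $m$, and with Eq.~\eqref{eq:W} replaced by
\begin{equation}\label{eq:W2}
W_\gamma=\frac{\gamma}{\gamma_*}P_\perp\Big(d-\frac{m}{1+v}\Big)+P_\perp b_\gamma .
\end{equation}
The returned sample is $h=\gamma_*Pd-V_K$.

\subsection{Exact sum over glitch configurations}\label{sec:atoms}

\noindent We now give priors for which Eq.~\eqref{eq:denoiser} can be evaluated exactly. An atom $j$ consists of:
\begin{itemize}
\item an interval $[a_j,e_j]$ of whitened time samples;
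\item a space of vectors supported on that interval, with dimension $k_j$ and projector $\Pi_j$;
\item a distribution $\Nor(\mu_j,\sigma_j^2\Pi_j)$ on that space;
\item a weight $z_j>0$.
\end{itemize}
A configuration $S$ is a set of atoms with disjoint intervals. The prior selects $S$ with probability proportional to $\prod_{j\in S}z_j$ and adds independent draws from the selected atoms. We write $z_{\rm tot}=\sum_jz_j$.

An atom can hold a truncated shapelet template, the truncated responses to all forces of a given duration on one test mass, or every vector on its interval. Atoms of the last kind cover unknown morphologies and overlapping glitches. All three kinds can be used together.

Appendix~\ref{app:atoms} computes the denoiser in one forward and one backward pass over the atoms. It also shows that, for every configuration $S$,
\begin{multline}\label{eq:Latoms}
L_Q(g)\le z_{\rm tot}+\tfrac12\|g-\Pi_Sg\|^2\\
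+\sum_{j\in S}\bigg[\ln\frac1{z_j}+\frac{k_j}{2}\ln(1+\sigma_j^2)
+\frac{\|\Pi_jg-\mu_j\|^2}{2(1+\sigma_j^2)}\bigg],
\end{multline}
where $\Pi_S=\sum_{j\in S}\Pi_j$. The best $S$ may be used in this bound, although the pipeline is never told which one it is. Truncated tails are accounted for by the second term.

\section{Effect of glitches on parameter estimation}\label{sec:results}

\noindent Define $c_r=(r-1)/\ln r$, which tends to $1$ as $r\to1$.

\subsection{Guarantee for arbitrary glitches}

\noindent\textbf{Result 1.} \textit{For every $g$, every $s$ and every denoiser, version I satisfies}
\begin{equation}\label{eq:R1a}
\Lambda_s\le\frac{c_r}{2}\bigg[\int_0^1\!\E\big\|P_s\big(g-\hat g_\gamma(Y_\gamma)\big)\big\|^2d\gamma+\epsilon\|P_sg\|^2\bigg].
\end{equation}
\textit{With the denoiser of a prior $Q$,}
\begin{align}
\Lambda_s(g)&\le c_r\Big[L_Q(g)+\frac\epsilon2\|g\|^2\Big],\label{eq:R1b}\\
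\Lambda(g)&\le c_r\frac{\Delta}{\Tobs}\Big[L_Q(g)+\frac\epsilon2\|g\|^2\Big].\label{eq:R1c}
\end{align}

The proof is in Appendix~\ref{app:main}. It uses no high-SNR expansion, no detection threshold and no assumption on the glitch times. Glitches too faint to be detected are included. The last term can be made negligible at little cost, because the number of rungs grows only as $\ln(1/\epsilon)$.

Equation~\eqref{eq:R1b} holds even when a glitch is placed at maximum overlap with the merger. It also applies to a joint fit of many sources, with $P_s$ projecting on the sum of their spaces. Equation~\eqref{eq:R1c} shows that harmful arrival times are rare: the fraction with $\Lambda_s>x$ is at most $\Lambda/x$.

Equation~\eqref{eq:R1a} covers approximate denoisers, such as a network or an RJ-MCMC run of finite length. Their mean squared error on signal-free data certifies the posterior of every source to which they are later applied.

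\subsection{Glitches of unlimited amplitude}

\noindent\textbf{Result 2.} \textit{Run version II with any set of atoms, taking $\mu_j=\Pi_jm$ and $\sigma_j^2=1+v$. Let $\kappa=[1+\ln(2+v)]/2$. For every $g$, Eqs.~\eqref{eq:R1b} and \eqref{eq:R1c} hold with $L_Q(g)$ replaced by}
\begin{equation}\label{eq:R2}
z_{\rm tot}+\min_S\bigg[\sum_{j\in S}\Big(\ln\frac1{z_j}+\kappa k_j\Big)+\frac12\|g-\Pi_Sg\|^2\bigg].
\end{equation}

The proof is in Appendix~\ref{app:v2}. The part of $g$ inside the atoms of $S$ does not appear in Eq.~\eqref{eq:R2}, however loud it is. Its amplitude affects only how small $\epsilon$ should be.

As an example, take one atom for each interval, containing every vector on it. Give an interval of $\ell_j$ samples the weight $z_j=2^{-\ell_j}/N_t$, so that $z_{\rm tot}\le1$. Choose any $n_g$ intervals with $\ell$ samples in total, and let $g_{\rm out}$ be the part of $g$ outside them. After merging any intervals that overlap, Eq.~\eqref{eq:R2} is at most
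\begin{equation}
1+n_g\ln N_t+(\ln2+n_c\kappa)\,\ell+\tfrac12\|g_{\rm out}\|^2 .
\end{equation}
This pipeline uses no information about glitch shape, amplitude, origin or TDI response. Each call to its denoiser takes $O(N)$ operations.

\subsection{Optimality and comparison with the joint fit}

\noindent By the joint fit we mean the exact Bayesian posterior for $\theta$, marginalised over $g$ with the prior $Q$. At fixed noise parameters, this is what the sampler of Ref.~\cite{Muratore} targets.

\medskip
\noindent\textbf{Result 3.}
\begin{enumerate}
\item[(a)] \textit{If $g$ is drawn from $Q$, the joint fit satisfies $\E_g\Lambda\le(\Delta/\Tobs)\,\E_gL_Q(g)$.}
\item[(b)] \textit{For every $c<1$ there are a signal model and a prior $Q$ for which no pipeline satisfies $\Lambda(g)\le c\,(\Delta/\Tobs)L_Q(g)$ for all $g$.}
\item[(c)] \textit{For every $N\ge2$ there are a signal model, a prior $Q$ and a vector $g$ with $(\Delta/\Tobs)L_Q(g)\le2\ln N/N$, for which the joint fit has $\Lambda(g)\ge\frac12\ln N$.}
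\end{enumerate}

The proof is in Appendix~\ref{app:opt}. Part (a) gives a general basis for the good performance seen in Ref.~\cite{Muratore}, provided that the prior matches the population. Part (c) shows that exact sampling cannot replace this proviso. In that example the prior strongly expects a glitch, sees none, and places one underneath the signal.

\section{Application to a LISA Pathfinder glitch train}\label{sec:lpf}

\noindent We evaluate the bound by hand for the seven LPF glitches injected in Ref.~\cite{Muratore}, where $\Tobs=2.592\times10^6$~s. Their tabulated SNRs $\rho_j$ and decay times $\beta_j$ are
\begin{center}
\begin{tabular}{c|ccccccc}
$\rho_j$&72&230&479&637&1172&1544&21\\ \hline
$\beta_j$ [s]&184.47&4.23&43.21&1.86&4.77&13.96&5.57
\end{tabular}
\end{center}
We keep the shapelet prior of that work. It is uniform in the onset time $\tau\in[0,\Tobs]$, in $\ln A\in[-35,-20]$ and in $\beta\in[1,10^5]$~s. We take the number of glitches to be uniform on $\{0,\dots,10\}$ and assume that the band ends at or below $f_{\max}=0.1$~Hz.

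A shapelet depends on its parameters through the factor
\begin{equation}
A\beta\,e^{-2\pi if\tau}/(1+2\pi if\beta)^2 .
\end{equation}
The derivatives of its logarithm with respect to $\ln A$, $\ln\beta$ and $2\pi f_{\max}\tau$ are
\begin{equation}
1,\qquad\frac{1-2\pi if\beta}{1+2\pi if\beta},\qquad-\frac{if}{f_{\max}},
\end{equation}
and each has modulus at most one. Changing each of these three variables by at most $1/(6\rho_j)$ therefore changes glitch $j$ by at most $\rho_j(e^{1/(2\rho_j)}-1)<0.51$ in norm. The prior mass of this box is at least
\begin{equation}
\frac{1}{(3\rho_j)^3}\,\frac1{15}\,\frac{\beta_j}{10^5\,{\rm s}}\,\frac{1}{2\pi f_{\max}\Tobs}
>e^{-31.83}\,\frac{\beta_j/{\rm s}}{\rho_j^3}.
\end{equation}
We restrict the integral in Eq.~\eqref{eq:L} to these boxes, in any of their $7!$ orderings. Since $\sum_j\ln\rho_j<39.80$ and $\sum_j\ln(\beta_j/{\rm s})>16.96$,
\begin{align}
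L_Q(g)&\le\ln\frac{11}{7!}+7(31.83)+3(39.80)-16.96\nonumber\\
&\quad+\tfrac12(7\times0.51)^2<326 .
\end{align}
Take $r=1.2$ and $\epsilon=10^{-8}$, so that one pass needs at most 102 denoiser calls. Then $c_r<1.1$ and $\epsilon\|g\|^2/2<0.1$. For a source arriving at a random time in these data, and with the exact denoiser of this prior,
\begin{equation}\label{eq:number}
\Lambda<0.14\,\frac{\Delta}{10^3\,{\rm s}} .
\end{equation}

For scale, Eq.~\eqref{eq:band} gives $\Delta\le10^3$~s when $n_p=11$ and $B=5.5$~mHz. A loss of 0.14 is what a shift of $0.16$ standard deviations along each of eleven principal axes would produce. The bound includes the SNR 21 glitch that the baseline run of Ref.~\cite{Muratore} did not recover.

If the glitches were ignored, the same averaging argument would have $\|g\|^2/2\simeq2.2\times10^6$ in place of 326. Making every glitch ten times louder multiplies that figure by 100, but adds only $21\ln10\simeq48$ to ours.

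Giving up the shapelet model has a moderate cost. Take atoms that contain the responses to all sampled forces lasting $2^u$ samples on one test mass, with $\mu_j=0$ and $\sigma_j^2=e^{u'}$, for integers $u,u'\ge1$ up to some cut-off. The weights $z_j=[6N_t\,u(u+1)u'(u'+1)]^{-1}$ give $z_{\rm tot}\le1$. At 5~s sampling, Eq.~\eqref{eq:Latoms} with $u=5$ and $u'=8$ charges less than 166 nats, plus half the squared SNR of any truncated tail, for an isolated glitch lasting up to 160~s with SNR up to 300. This holds for any shape and any of the six test masses. The shapelets above cost 47 nats each on average.

\section{Conclusion and future perspective}\label{sec:final}

\noindent We have extended the recovery of MBHB posteriors in the presence of glitches from a set of successful injections to a bound that holds for every glitch train. The bound factorises into a property of the signal and a property of the glitches, and its constant cannot be improved. It allows any constellation geometry and any known noise covariance. With the priors of section~\ref{sec:atoms} it is attained without trans-dimensional sampling.

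The result has three main limitations. First, the noise covariance and the signal space are inputs, whereas Ref.~\cite{Muratore} also fits noise levels and performs a search. For nonlinear waveforms a fixed-dimensional sampler is still needed, and we do not bound its mixing time.

Second, the small factor $\Delta/\Tobs$ comes from the average over arrival times. At one chosen time only Eqs.~\eqref{eq:R1a} and \eqref{eq:R1b} apply, and a joint fit with the right glitch model may do better. The two can be combined. Their equal mixture has a density at least half that of either, so its loss exceeds the smaller of the two by at most $\ln2$.

Third, we have not implemented the pipeline or evaluated $\Delta$ for a specific waveform model. Equation~\eqref{eq:band} reduces the second task to a Fisher-matrix calculation. Doing this across the MBHB population, and extending the proof to an unknown noise covariance, are the natural next steps.

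\appendix

\section{Exposure time for stationary noise}\label{app:exposure}

\noindent Let $u_i$ be an orthonormal basis of the range of $P$, and let $\tilde u_i(f)\in\mathbb{C}^{n_c}$ be its unitary discrete Fourier transform. The $(f,f')$ block of $P_s$ is
\begin{equation}
e^{-2\pi i(f-f')s}\sum_i\tilde u_i(f)\tilde u_i(f')^\dagger .
\end{equation}
Averaging over the $N_t$ cyclic shifts removes all blocks with $f\ne f'$. Each remaining block is positive semidefinite, so its largest eigenvalue is at most its trace. Hence $\Delta\le\Tobs\max_f\sum_i|\tilde u_i(f)|^2$.

For linearised signals, with the zero and Nyquist bins omitted as usual, $\Gamma=\sum_{f>0}\Gamma'(f)/\Tobs$. Choose parameters for which $\partial_ih=u_i$. Then $\Gamma=I$ and $\Gamma'_{ii}(f)=2\Tobs|\tilde u_i(f)|^2$. The trace in Eq.~\eqref{eq:band} does not depend on the choice of parameters, which proves that equation.

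For the nonlinear case, let $O$ be the orthogonal map that removes the phase $\Psi(f)$, and let $\Pi$ project on the interval of length $T_c$. We may take $P=O^{\mathsf T}\Pi O$. The map $O$ commutes with time shifts, and the shifts of $\Pi$ average to $(T_c/\Tobs)I$. Hence $\Delta=T_c$.

\section{Derivation of Result 1}\label{app:main}

\subsection{From the posterior to the likelihood}

\noindent Fix $g$ and $s$, and define $Y_\gamma=\gamma(g+n)+b_\gamma$. The process $\gamma n+b_\gamma$ is a standard Brownian motion, so $Y$ has the distribution given in section~\ref{sec:method}, whatever the value of $s$. Since $P_\perp h=0$, Eq.~\eqref{eq:W} gives $W=P_\perp Y$. The variables $PY$, $W$, $U$ and $\theta$ are mutually independent.

Condition on $(U,W)$, and let $\phi$ be the density of $PY_1=P(g+n)\sim\Nor(Pg,P)$ on the range of $P$. Consider two joint densities for $\theta$ and $x=Pd$:
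\begin{equation}
\pi_s(\theta)\,\phi(x-h(\theta)),\qquad \pi_s(\theta)\,\mathcal L(x-h(\theta)).
\end{equation}
The first is the true one, and its conditional given $x$ is $p_0$. The conditional of the second is $q$. By translation invariance, the divergence between the two joint densities is $\KL(\phi\|\mathcal L)$. By the chain rule it is also the divergence between their $x$ marginals plus the mean divergence between their conditionals. Therefore
\begin{equation}\label{eq:step1}
\Lambda_s\le\E\,\KL(\phi\|\mathcal L).
\end{equation}
For linearised signals with a flat prior, $p_0(h)=\phi(Pd-h)$ and $q(h)=\mathcal L(Pd-h)$, so Eq.~\eqref{eq:step1} holds with equality.

\subsection{From the likelihood to the denoising error}

\noindent Given $(U,W)$, both $(PY_{\gamma_k})$ and $(V_k)$ are Markov chains that start at zero. From a state $x$, their steps are Gaussian with the same covariance $\delta_kP$. The means are $\delta_kPg$ and $\delta_kP\hat g_{\gamma_k}(x+W_{\gamma_k})$, so the divergence between the two steps is
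\begin{equation}
\tfrac12\delta_k\big\|P\big(g-\hat g_{\gamma_k}(x+W_{\gamma_k})\big)\big\|^2 .
\end{equation}
The chain rule averages these terms along the first chain, for which $x+W_{\gamma_k}=Y_{\gamma_k}$. Keeping only the end points cannot increase the divergence. With $M(\gamma)=\E\|P(g-\hat g_\gamma(Y_\gamma))\|^2$, we obtain
\begin{equation}\label{eq:step2}
\E\,\KL(\phi\|\mathcal L)\le\frac12\E_U\Big[\delta_0\|Pg\|^2+\sum_{k=1}^{K-1}\delta_kM(\gamma_k)\Big].
\end{equation}

We have $\E_U\delta_0\le\epsilon\,\E\,r^U=\epsilon c_r$. For $1\le k<K$, we have $\delta_k\le(r-1)\gamma_k$ and $\gamma_k\,dU=d\gamma_k/\ln r$. As $U$ varies, the numbers $\epsilon r^{U+k-1}$ sweep out disjoint intervals. Since $M\ge0$,
\begin{equation}\label{eq:step3}
\E_U\sum_{k=1}^{K-1}\delta_kM(\gamma_k)\le c_r\int_0^{\gamma_*}M(\gamma)\,d\gamma .
\end{equation}
The random offset $U$ thus makes it unnecessary to assume that $M$ is smooth or monotonic. Equations~\eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} prove Eq.~\eqref{eq:R1a}.

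\subsection{From the denoising error to the description length}

\noindent We need the point-mass case of Verd\'u's identity~\cite{Verdu}, which we derive for completeness. Equation~\eqref{eq:denoiser} implies $\partial_\gamma Z+\frac12\nabla^2Z=0$, and hence
\begin{equation}
\partial_\gamma\ln Z+\tfrac12\nabla^2\ln Z=-\tfrac12\|\hat g_\gamma\|^2 .
\end{equation}
For the priors considered, $\hat g_\gamma(y)$ grows at most linearly in $y$, uniformly for $\gamma\in[0,1]$. The stochastic integral in It\^o's formula therefore has zero mean, and
\begin{align}
\frac{d}{d\gamma}\E\ln Z_\gamma(Y_\gamma)&=\E\big[g\cdot\hat g_\gamma-\tfrac12\|\hat g_\gamma\|^2\big]\nonumber\\
&=\tfrac12\|g\|^2-\tfrac12\E\|g-\hat g_\gamma\|^2 .
\end{align}
We integrate from $Z_0(0)=1$ and apply Jensen's inequality to the convex function $\ln Z_1$:
\begin{align}
\frac12\int_0^1\E\|g-\hat g_\gamma\|^2d\gamma&=\tfrac12\|g\|^2-\E\ln Z_1(g+w_1)\nonumber\\
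&\le\tfrac12\|g\|^2-\ln Z_1(g)\nonumber\\
&=L_Q(g).\label{eq:step4}
\end{align}
Since $\|P_sx\|\le\|x\|$, Eq.~\eqref{eq:R1b} follows.

Finally, the distribution of $g-\hat g_\gamma(Y_\gamma)$ does not depend on $s$. For any fixed vector $x$,
\begin{equation}\label{eq:step5}
\E_s\|P_sx\|^2=x^{\mathsf T}(\E_sP_s)\,x\le\frac{\Delta}{\Tobs}\|x\|^2 .
\end{equation}
Averaging Eq.~\eqref{eq:R1a} over $s$ and using Eqs.~\eqref{eq:step5} and \eqref{eq:step4} proves Eq.~\eqref{eq:R1c}.

\section{Exact denoiser and its description length}\label{app:atoms}

\noindent The average of $e^{g'\cdot y-\gamma\|g'\|^2/2}$ over the Gaussian distribution of atom $j$ is
\begin{multline}\label{eq:Rj}
R_j=(1+\gamma\sigma_j^2)^{-k_j/2}\\
\times\exp\frac{\sigma_j^2\|\Pi_jy\|^2+2\mu_j\cdot y-\gamma\|\mu_j\|^2}{2(1+\gamma\sigma_j^2)} .
\end{multline}
Atoms with disjoint intervals are orthogonal, so $Z_\gamma(y)\propto\sum_S\prod_{j\in S}z_jR_j$. Let $F_i$ and $G_i$ be this sum restricted to configurations inside $[1,i]$ and $[i,N_t]$, respectively. The sample $i$ is either uncovered or is an end point of exactly one atom. As in change-point analysis~\cite{Fearnhead}, this gives
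\begin{subequations}
\begin{align}
F_i&=F_{i-1}+\sum_{j:\,e_j=i}z_jR_jF_{a_j-1},\\
G_i&=G_{i+1}+\sum_{j:\,a_j=i}z_jR_jG_{e_j+1},
\end{align}
\end{subequations}
with $F_0=G_{N_t+1}=1$. Multiplying the posterior probability of each atom by its conditional mean gives
\begin{equation}
\hat g_\gamma(y)=\sum_j\frac{F_{a_j-1}\,z_jR_j\,G_{e_j+1}}{F_{N_t}}\;\frac{\mu_j+\sigma_j^2\Pi_jy}{1+\gamma\sigma_j^2}.
\end{equation}

For the example that follows Result 2, $R_j$ is a product of single-sample factors $R^{(i)}$. The forward pass becomes $F_i=F_{i-1}+H_i$, with $H_0=0$ and
\begin{equation}
H_i=\tfrac12R^{(i)}\big(H_{i-1}+F_{i-1}/N_t\big).
\end{equation}
The backward pass is its mirror image. Sample $i$ is covered with probability $1-F_{i-1}G_{i+1}/F_{N_t}$, and its conditional mean is the same for every atom that covers it. The total cost is $O(N)$.

To prove Eq.~\eqref{eq:Latoms}, note that the normalisation of the prior is at most $\prod_j(1+z_j)\le e^{z_{\rm tot}}$. Keep only the term $S$ in Eq.~\eqref{eq:L}. The directions orthogonal to its atoms contribute a factor $e^{-\|g-\Pi_Sg\|^2/2}$, and atom $j$ contributes
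\begin{equation}\label{eq:gauss}
z_j(1+\sigma_j^2)^{-k_j/2}\exp\bigg[-\frac{\|\Pi_jg-\mu_j\|^2}{2(1+\sigma_j^2)}\bigg].
\end{equation}
Taking minus the logarithm gives the bound.

\section{Derivation of Result 2}\label{app:v2}

\noindent The vector $\eta=h+\sqrt v\,P_\perp\zeta$ has the distribution $\Nor(0,vI)$ and is independent of $n$. Equation~\eqref{eq:pilot} reads $m=g+n+\eta$. Define
\begin{equation}
Y_*=g+n-\frac{m}{1+v}=\gamma_*g+\frac{vn-\eta}{1+v}.
\end{equation}
The last term has covariance $\gamma_*I$ and is uncorrelated with $n+\eta$. Hence $Y_*\sim\Nor(\gamma_*g,\gamma_*I)$ is independent of $m$. The process $Y_\gamma=(\gamma/\gamma_*)Y_*+b_\gamma$ is then a Brownian motion with drift $g$, independent of $m$. The joint distribution of $(m,Y)$ does not depend on $s$, and Eq.~\eqref{eq:W2} gives $W=P_\perp Y$.

Condition on $(m,U,W)$. These variables determine $d$, and $PY$ is independent of them. The glitch-free posterior for $h$ is $\Nor(\gamma_*P(d-g),\gamma_*P)$, which is the conditional distribution of $\gamma_*Pd-PY_*$. The pipeline returns that of $\gamma_*Pd-V_K$. Their divergence therefore equals the divergence between the distributions of $PY_{\gamma_K}$ and $V_K$.

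Equations~\eqref{eq:step2}, \eqref{eq:step3} and \eqref{eq:step4} now apply at fixed $m$, with the prior $Q_m$ built from the pilot. Extending the integral from $\gamma_*$ to $1$ only increases it. Together with Eq.~\eqref{eq:step5}, this gives Eqs.~\eqref{eq:R1b} and \eqref{eq:R1c} with $\E_mL_{Q_m}(g)$ in place of $L_Q(g)$.

Apply Eq.~\eqref{eq:Latoms} with any fixed $S$. Since $\E\|\Pi_j(g-m)\|^2=k_j(1+v)$, the last two terms for atom $j$ have mean
\begin{equation}
\frac{k_j}{2}\Big[\ln(2+v)+\frac{1+v}{2+v}\Big]\le\kappa k_j .
\end{equation}
Minimising over $S$ gives Eq.~\eqref{eq:R2}.

\section{Derivation of Result 3}\label{app:opt}

\noindent (a) Let $g\sim Q$ and fix $s$. Then $p_0=p(\theta|d,g)$, and the joint fit is $p(\theta|d)$. Writing $\mathcal I$ for mutual information, every pipeline satisfies
\begin{equation}\label{eq:bayes}
\E_g\Lambda_s=\mathcal I(\theta;g|d)+\E\,\KL\big(p(\cdot|d)\|q\big).
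\end{equation}
The joint fit minimises this expression, so its mean loss is at most that of version I. Averaging Eq.~\eqref{eq:R1c} over $g$ and letting $r\to1$ and $\epsilon\to0$ proves the claim.

\medskip
\noindent (b) Use one channel. Let $P_s$ project on a cyclic window of $\ell$ samples with a uniformly distributed start, so that $\Delta/\Tobs=\ell/N$. Take $h\sim\Nor(0,vP_s)$. Under $Q$, let each sample be independently zero with probability $1-\chi$ and $\Nor(0,\sigma^2)$ otherwise, for any fixed $\chi\in(0,1)$.

Set $\xi=g+n$. Since $\mathcal I(g;h,d)=\mathcal I(g;\xi)$ and $P_\perp d=P_\perp\xi$,
\begin{equation}
\mathcal I(h;g|d)=\mathcal I(g;P\xi|P_\perp\xi)-\mathcal I(g;Pd|P_\perp\xi).
\end{equation}
Given $g$ and $P_\perp\xi$, the vector $Pd$ has the distribution $\Nor(Pg,(1+v)P)$. Comparison with $\Nor(0,(1+v)P)$ bounds the last term by $\E\|Pg\|^2/[2(1+v)]$.

The samples are independent, so the first term equals $\mathcal I(Pg;P\xi)$. The support of $Pg$ is a function of $Pg$, and conditioning on it cannot increase this information. It is therefore at least $\frac12\ell\chi\ln(1+\sigma^2)$. By Eq.~\eqref{eq:bayes}, every pipeline has
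\begin{equation}
\E_g\Lambda\ge\frac{\ell\chi}{2}\Big[\ln(1+\sigma^2)-\frac{\sigma^2}{1+v}\Big].
\end{equation}

For the description length, keep only the true support in Eq.~\eqref{eq:L}. The entropy of the support is at most $N\ln2$, and the Gaussian integral is the one in Eq.~\eqref{eq:gauss}. This gives
\begin{equation}
\frac{\Delta}{\Tobs}\E_gL_Q(g)\le\ell\ln2+\frac{\ell\chi}{2}\big[\ln(1+\sigma^2)+1\big].
\end{equation}
Set $v=\sigma^2$ and let $\sigma\to\infty$. The ratio of the two right-hand sides tends to one, which excludes every $c<1$.

\medskip
\noindent (c) Use the same windows with $\ell=1$ and a flat signal prior. Let $Q$ give probability $N^{-2}$ to $g=0$, and divide the rest equally among spikes of height $a$ at the $N$ samples. Take $g=0$. Then $L_Q(0)\le2\ln N$ and $\Delta/\Tobs=1/N$.

The glitch-free posterior is $\Nor(d_s,1)$. The joint fit is $\omega\,\Nor(d_s,1)+(1-\omega)\,\Nor(d_s-a,1)$, with
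\begin{equation}
\frac{\omega}{1-\omega}=\frac{1}{N-N^{-1}}+\sum_{i\ne s}e^{an_i-a^2/2}.
\end{equation}
As $a\to\infty$ the sum vanishes for every noise realisation, so $\omega\to(1+N-N^{-1})^{-1}\le1/N$. The event $h>d_s-a/2$ then has limiting probability one under $p_0$ and at most $1/N$ under the joint fit. Data processing and Fatou's lemma give $\liminf_{a\to\infty}\Lambda\ge\ln N$. Any sufficiently large $a$ therefore proves the claim.

\begin{thebibliography}{99}
\bibitem{Colpi} M.~Colpi \textit{et al.}, LISA Definition Study Report, arXiv:2402.07571.
\bibitem{Littenberg} T.~B.~Littenberg and N.~J.~Cornish, Phys. Rev. D \textbf{107}, 063004 (2023).
\bibitem{Armano} M.~Armano \textit{et al.}, Phys. Rev. D \textbf{106}, 062001 (2022).
\bibitem{Spadaro} A.~Spadaro \textit{et al.}, Phys. Rev. D \textbf{108}, 123029 (2023).
\bibitem{Muratore} M.~Muratore, J.~Gair, O.~Hartwig, M.~L.~Katz and A.~Toubiana, Phys. Rev. D \textbf{112}, 063041 (2025), arXiv:2505.19870.
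\bibitem{Baghi} Q.~Baghi \textit{et al.}, Phys. Rev. D \textbf{105}, 042002 (2022).
\bibitem{BayesWave} N.~J.~Cornish and T.~B.~Littenberg, Class. Quantum Grav. \textbf{32}, 135012 (2015).
\bibitem{Cheung} S.~Y.~Cheung, R.~Udall, D.~Davis, P.~D.~Lasky and E.~Thrane, arXiv:2607.09111.
\bibitem{Castelli} E.~Castelli \textit{et al.}, arXiv:2411.13402.
\bibitem{Sasli} A.~Sasli \textit{et al.}, arXiv:2602.22074.
\bibitem{Kejriwal} S.~Kejriwal, arXiv:2606.13728.
\bibitem{Legin} R.~Legin, M.~Isi, K.~W.~K.~Wong, Y.~Hezaveh and L.~Perreault-Levasseur, arXiv:2410.19956.
\bibitem{Sun} T.-Y.~Sun \textit{et al.}, arXiv:2604.13867.
\bibitem{Rao} A.~Rao, J.~McIver, R.~Udall, N.~Korsakova and M.~Bellotti, arXiv:2611.08880.
\bibitem{Tiwari} S.~Tiwari, Y.~Xu and G.~A.~Prodi, arXiv:2609.12986.
\bibitem{Hourihane} S.~Hourihane and K.~Chatziioannou, arXiv:2506.21869.
\bibitem{Boumerdassi} A.~Boumerdassi, M.~C.~Edwards, A.~Vajpeyi and O.~Burke, arXiv:2512.16322.
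\bibitem{Song} Y.~Song \textit{et al.}, arXiv:2011.13456.
\bibitem{Montanari} A.~Montanari, arXiv:2305.10690.
\bibitem{Trippe} B.~L.~Trippe \textit{et al.}, arXiv:2206.04119.
\bibitem{Chen} S.~Chen, S.~Chewi, J.~Li, Y.~Li, A.~Salim and A.~R.~Zhang, arXiv:2209.11215.
\bibitem{Guo} D.~Guo, S.~Shamai and S.~Verd\'u, IEEE Trans. Inf. Theory \textbf{51}, 1261 (2005).
\bibitem{Verdu} S.~Verd\'u, IEEE Trans. Inf. Theory \textbf{56}, 3712 (2010).
\bibitem{Barron} A.~R.~Barron and T.~M.~Cover, IEEE Trans. Inf. Theory \textbf{37}, 1034 (1991).
\bibitem{Erasure} S.~Verd\'u and T.~Weissman, IEEE Trans. Inf. Theory \textbf{54}, 5030 (2008).
\bibitem{Field} S.~E.~Field \textit{et al.}, Phys. Rev. Lett. \textbf{106}, 221102 (2011).
\bibitem{Cutler} C.~Cutler and M.~Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).
\bibitem{Leiner} J.~Leiner, B.~Duan, L.~Wasserman and A.~Ramdas, arXiv:2112.11079.
\bibitem{Fearnhead} P.~Fearnhead, Stat. Comput. \textbf{16}, 203 (2006).
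\end{thebibliography}

\end{document}
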